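# A short proof of the product theorem for twisted geometric K-homology, and its exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárcenas, Carrillo Rouse and Velásquez state that the fibre product of cycles defines an associative product on the twisted geometric K-homology of any Lie groupoid. Their cycles are cocompact, but fibre products of cycles need not be, and as written the statement is false. We give a short proof, valid for every Lie groupoid, that it holds for any class of cycles closed under fibre products. The proof rests on one observation: the deformation groupoids of a product of maps are fibre products of those of the factors. We then determine exactly when the original statement holds; this includes all proper groupoids. Finally we give a groupoid for which the product formula is inconsistent even on the pairs of cycles whose fibre product is cocompact.

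## 1. Introduction

Ring structures in twisted K-theory, such as the fusion product of Freed, Hopkins and Teleman [FHT], are built from a product that adds the twistings. Adem and Ruan [AR] constructed such a product for orbifolds, and Tu, Xu and Laurent-Gengoux [TXL] did so for proper Lie groupoids with compact orbit space. For an arbitrary Lie groupoid $G\rightrightarrows M$, Bárcenas, Carrillo Rouse and Velásquez [BCV] proposed one on the group $K^{geo}_*(G,\alpha)$, the domain of the twisted Baum–Connes map of Carrillo Rouse and Wang [CW].

That group is generated by cycles $(X,x)$, where $X$ is a K-oriented, proper, cocompact $G$-manifold and $x$ is a class in its twisted equivariant K-theory. Cycles are identified along pushforward maps. The proposed product is
$$(X,x)\cdot(Y,y)=(X\times_MY,\ \mathrm{pr}_X^*x\bullet \mathrm{pr}_Y^*y),\tag{1}$$
and the main theorem of [BCV] asserts the following for every $G$.

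> $(*)$ Formula (1) defines a bilinear associative product $K^{geo}_*(G,\alpha)\times K^{geo}_*(G,\beta)\to K^{geo}_*(G,\alpha+\beta)$, independent of the representatives of $\alpha$ and $\beta$.

**Read literally, $(*)$ does not hold for every $G$.** For $G=X=Y=\mathbb Z$ and $x=y=1$, the right side of (1) has infinitely many orbits and its class is nonzero on each, so it is not a cycle. The argument in [BCV] tacitly admits such fibre products as cycles.

To cover both readings, let $K_*^{\mathcal C}(G,\alpha)$ be the group defined in the same way from any class $\mathcal C$ of K-oriented proper $G$-manifolds (Definition 5.1). The class of cocompact ones gives $K_*^{geo}(G,\alpha)$.

**Theorem 1.1.** *Let $G$ be any Lie groupoid, and let $\mathcal C$ be closed under fibre products over $M$. Then (1) defines a bilinear associative product*
$$K^{\mathcal C}_*(G,\alpha)\times K^{\mathcal C}_*(G,\beta)\longrightarrow K^{\mathcal C}_*(G,\alpha+\beta),$$
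*independent of the representatives of $\alpha$ and $\beta$.*

In particular, $(*)$ is true whenever (1) takes cycles to cycles. We can say exactly when this happens. Let $\Omega\subset M$ be the union of the images of the moment maps of all K-oriented, proper, cocompact $G$-manifolds.

**Corollary 1.2.** *Statement $(*)$ holds for $G$ if and only if $G|_\Omega$ is proper. Thus it holds for every proper Lie groupoid and fails for every noncompact Lie group.*

Assigning other values to the undefined products does not repair $(*)$.

**Theorem 1.3.** *There is an action of $\mathbb R^2$ on the $2$-torus whose action groupoid $G$ has the following property. No bilinear product on $K_*^{geo}(G,0)$ satisfies (1) for all pairs of cycles with cocompact fibre product.*

The proof in [BCV, Sections 5 and 6] uses two identities: $f_!(x\bullet y)=f_!x\bullet f_!y$, and base change for arbitrary commutative squares. Both fail for the trivial groupoid. If $f$ is the inclusion of a point in $S^2$, then $f_!1$ is the Bott class, so $(f_!1)^2=0\neq f_!1$ and $f^*f_!1=0\ne1$. Our proof of Theorem 1.1 uses instead:

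1. the normalisation $\mathrm{id}_!=\mathrm{id}$ (Proposition 4.2);
2. the formula $(f\times g)_!(x\times y)=f_!x\times g_!y$, where $x\times y$ is the class in (1) (Proposition 4.3).

Both are proved directly from the definition of $f_!$, using standard properties of equivariant KK-theory. The proof needs no base change theorem and no projection formula. It also avoids the functoriality theorem $(g\circ f)_!=g_!f_!$ of [CW], recently generalised in [CK].

The product (1) is due to [BCV], and the KK-theoretic description of $\bullet$ to [TXL]. The construction of $f_!$ comes from Connes [C2], Hilsum–Skandalis [HS] and [CW]. Normalisation and multiplicativity are classical properties of index maps [ASi], [CS]. Emerson and Meyer [EM2] prove multiplicativity for groupoid actions, but for normally nonsingular maps, and not every smooth equivariant map can be given such a structure. We are not aware of another proof of $(*)$ or of an earlier correction. References to [BCV] are to the arXiv version.

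## 2. Preliminaries on groupoids

### 2.1. Proper actions

Manifolds are second countable and, except possibly for the arrow space of $G$, Hausdorff. A groupoid is *proper* if it is Hausdorff and $(r,s)$ is a proper map.

A *$G$-manifold* is a manifold $X$ with a smooth right action whose moment map $\pi_X:X\to M$ is a submersion. We put $T_vX=\ker d\pi_X$ and write $n_X$ for its rank. We call $X$

- *proper* if $X\rtimes G$ is proper;
- *cocompact* if some compact set meets every orbit;
- *K-oriented* if $T_vX$ has a given equivariant $\mathrm{Spin}^c$ structure.

If $X$ and $Y$ are proper and K-oriented, then so is $X\times_MY$, with vertical bundle $T_vX\oplus T_vY$.

**Lemma 2.1.** *An equivariant continuous map $h:X\to X'$ from a cocompact $G$-space to a proper $G$-space is proper.*

*Proof.* Let $C\subset X$ be a compact set meeting every orbit, and let $L\subset X'$ be compact. The pairs $(c,\gamma)$ with $c\in C$ and $h(c)\gamma\in L$ form a compact set, since $X'$ is proper. Its image under the action is $h^{-1}(L)$. ∎

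### 2.2. Twistings

A twisting $\alpha$ is represented by a $G$-equivariant principal $PU(H)$-bundle $P$ over $M$. Let $A_P$ be the algebra of $C_0$-sections of the associated bundle of compact operators. Writing $\otimes_M$ for the tensor product over $C_0(M)$, we have $A_{P\otimes Q}=A_P\otimes_MA_Q$. The bundle $P\otimes Q$ represents the sum of the twistings.

### 2.3. Deformation groupoids

Let $f:X\to X'$ be a smooth equivariant map of $G$-manifolds. Put $T=T_vX$ and $N=f^*T_vX'$. The pushforward in [CW] and [BCV] uses two families of groupoids over $M\times[0,1]$.

The first, $\mathcal D^1_f$, is the groupoid of the action of $T$ on $N\times[0,1]$ given by
$$(w,t)\cdot v=(w+t\,df(v),t).$$
Its fibre at $t=1$ is written $N\rtimes T$. At $t=0$ the action is trivial, and the Fourier transform identifies the $C^*$-algebra of that fibre with $C_0(T^*\oplus N)$.

The second is
$$\mathcal D^2_f=(N\rtimes T)\times\{0\}\ \sqcup\ \big(X'\times_M(X\times_MX)\big)\times(0,1],$$
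where $X\times_MX$ is the fibrewise pair groupoid. It is the deformation to the normal cone of the embedding $a\mapsto(f(a),a,a)$. To describe its charts, take local coordinates $z$ on $M$, $(z,a)$ on $X$ and $(z,a')$ on $X'$, and write $f(z,a)=(z,f_z(a))$. Then $(z,a,w,v,t)$ stands for the arrow $(w,v)$ over $(z,a)$ if $t=0$, and for
$$(z;\ f_z(a)+tw,\ a,\ a-tv;\ t)\qquad\text{if }t>0.\tag{2}$$

Both groupoids are Hausdorff and amenable, and $G$ acts on them. Both are also families of groupoids over $X'$, through $f$ on $N$ and through the first projection on $X'\times_M(X\times_MX)$. So $X'\rtimes G$ acts on their $C^*$-algebras, which we form using half-densities.

Let $e_t$ denote restriction to the fibre at $t$. Over $(0,1]$ both families are constant; for $\mathcal D_f^1$ this is seen by rescaling $v$ to $tv$. Hence the kernel of the surjection $e_0$ is a cone, and is equivariantly contractible.

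Let $g:Y\to Y'$ be a second map, and consider $f\times g:X\times_MY\to X'\times_MY'$.

**Lemma 2.2.** *For $i=1,2$ we have $\mathcal D^i_{f\times g}=\mathcal D^i_f\times_{M\times[0,1]}\mathcal D^i_g$. Consequently there is an $(X'\times_MY')\rtimes G$-equivariant $*$-homomorphism*
$$\rho:C^*(\mathcal D^i_f)\otimes_MC^*(\mathcal D^i_g)\to C^*(\mathcal D^i_{f\times g})\qquad\text{with}\qquad e_t\circ\rho=e_t\otimes e_t .$$

*Proof.* For $i=1$ the equality says that $d(f\times g)=df\oplus dg$ on vertical vectors. For $i=2$ it is clear on each fibre over $[0,1]$. The smooth structures agree because a chart (2) for $f\times g$ is a pair of such charts for $f$ and $g$ with the same $(z,t)$.

On compactly supported elements put $\rho(\varphi\otimes\psi)(\gamma,\eta)=\varphi(\gamma)\psi(\eta)$. Over $(z,t)$ this is evaluation followed by the usual isomorphism $C^*(H_1)\otimes C^*(H_2)\cong C^*(H_1\times H_2)$ for the two fibre groupoids. The norm of a $C_0(M\times[0,1])$-algebra is the supremum of its fibre norms, so $\rho$ extends to the completions. The remaining properties are visible in the formula. ∎

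## 3. Twisted equivariant K-theory

For a proper $G$-manifold $Z$, a *$Z$-algebra* means a separable nuclear $Z\rtimes G$-$C^*$-algebra. We write $KK_Z$ for Le Gall's theory $KK_{Z\rtimes G}$. Degrees are read modulo $2$, and Kasparov products are written like compositions of maps. We use three standard facts.

**(K1)** [LG] The composition product and the tensor product over $C_0(Z)$ are bilinear and associative. They are preserved by pullback along groupoid morphisms, pullback is functorial, and
$$(u\otimes v)\circ(x\otimes y)=(-1)^{|v||x|}(u\circ x)\otimes(v\circ y).$$

**(K2)** [K], [LG] An equivariant $\mathrm{Spin}^c$ vector bundle $E\to Z$ of rank $n$ has an invertible Thom class $\lambda_E\in KK^n_Z(C_0(Z),C_0(E))$. Thom classes are preserved by pullback, and $\lambda_{E\oplus F}=\lambda_E\otimes\lambda_F$.

**(K3)** If $Z$ is cocompact, descent followed by the product with the projection of a cut-off function is an isomorphism $KK_Z^*(C_0(Z),B)\cong K_*(B\rtimes G)$ [Tu, Proposition 6.25]. In general, $KK_Z^*(C_0(Z),B)$ is naturally the K-theory, in the sense of [Ph], of $\varprojlim (B|_{Z_k}\rtimes G)$, where the $Z_k$ are closed invariant cocompact sets exhausting $Z$ [EM1, Theorem 4.2]. It therefore has long exact sequences for all equivariant extensions. In particular, an equivariant surjection with equivariantly contractible kernel induces an isomorphism.

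**Definition 3.1.** For a $Z$-algebra $B$, put
$$R^*_Z(B;P)=KK^*_Z(C_0(Z),B\otimes_MA_P),\qquad K^*_G(Z,P)=R^*_Z(C_0(Z);P).$$
A class $u\in KK_Z(B,B')$ acts on $R_Z^*(B;P)$ by $ux=(u\otimes1)\circ x$.

Elements of $K_G^*(Z,P)$ are represented by invariant families of Fredholm operators with no support condition; see [TXL, Theorem 3.14] and [EM1, Section 3]. This is the picture used in [BCV]. For cocompact $Z$, (K3) identifies the group with the K-theory of the twisted groupoid algebra used in [CW].

### 3.1. Multiplicative structure

The product $\bullet$ is the tensor product of (K1), as in [TXL, Section 6].

In [BCV] it is written with the Atiyah–Segal operator $S=F\hat\otimes1+1\hat\otimes F'$ of [ASe], which gives the same class. Indeed, take $F$ and $F'$ to be contractions and work modulo locally compact operators. Then $S$ is invertible, because $S^2\ge1-(1-F^2)\hat\otimes(1-F'^2)$. Its anticommutator with Kasparov's operator $N_1^{1/2}(F\hat\otimes1)+N_2^{1/2}(1\hat\otimes F')$ is positive. So the segment joining the two operators is a homotopy.

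For $u\in KK_X(A,A')$ and $v\in KK_Y(B,B')$ put
$$u\times v=\mathrm{pr}_X^*u\otimes\mathrm{pr}_Y^*v\in KK_{X\times_MY}(A\otimes_MB,\ A'\otimes_MB').$$
The class in (1) is then $x\times y$. By (K1), the operation $\times$ is bilinear and associative, and
$$(u\times v)(x\times y)=(-1)^{|v||x|}\,ux\times vy.\tag{3}$$

### 3.2. Restriction of scalars

Let $f:X\to X'$ be a proper equivariant map. Every $X$-algebra is an $X'$-algebra through $f$, and likewise for Kasparov cycles. Applying this forgetful functor and composing with $f^*:C_0(X')\to C_0(X)$ gives a homomorphism
$$R^*_X(B;P)\to R^*_{X'}(B;P),\qquad x\mapsto\bar x .$$
It changes neither the module nor the operator of a cycle. If $X$ and $X'$ are cocompact, (K3) turns it into the identity of $K_*((B\otimes_MA_P)\rtimes G)$, because cut-off functions pull back to cut-off functions.

**Lemma 3.2.** *For proper equivariant maps $f$ and $g$ we have $\overline{x\times y}=\bar x\times\bar y$, where the bars refer to $f\times g$, $f$ and $g$ respectively.*

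*Proof.* We have $u\times v=(u\times1)\circ(1\times v)$. If $(E,F)$ represents $u$, then $(E\otimes_MB,F\otimes1)$ represents $u\times1_B$ over either base, and similarly for $1\times v$. So the forgetful functors preserve $\times$. Now use $(f\times g)^*=f^*\times g^*$ and (3). ∎

## 4. Thom classes and pushforward maps

In this section all $G$-manifolds are proper and K-oriented, and all maps between them are smooth, equivariant and proper. For $f:X\to X'$ put $d_f=n_{X'}-n_X$, and keep the notation $T,N$ of Section 2.3.

An invariant metric identifies $T^*\oplus T$ with $T\otimes\mathbb C$ by $(\xi,w)\mapsto w+i\xi$. Let $b_X$ be the Thom class of this complex bundle. Put
$$o_f=\lambda_N\circ\lambda_T^{-1},\qquad \tau_f=(1_{T^*}\otimes o_f)\circ b_X\in KK_X^{d_f}\big(C_0(X),C_0(T^*\oplus N)\big).$$
Thus $\tau_f$ is the Thom class of $T^*\oplus N$ for the K-orientation induced by those of $X$ and $X'$.

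The algebra $C^*(X'\times_M(X\times_MX))$ acts by compact operators on the fibrewise $L^2$-spaces of $X'\times_MX\to X'$. Let $m_f$ be the resulting $KK_{X'}$-class from this algebra to $C_0(X')$. It is a Morita equivalence onto an ideal.

The following is the construction of [CW] and [BCV, Section 5.1]: the Thom isomorphism, two deformation indices, and the Morita equivalence.

**Definition 4.1.** Let $x\in K^*_G(X,P)$. By (K3) the maps $e_0$ induce isomorphisms, so there are unique classes $x_i\in R^*_{X'}(C^*(\mathcal D_f^i);P)$ with
$$e_0x_1=\overline{\tau_fx},\qquad e_0x_2=e_1x_1.\tag{4}$$
The *pushforward* of $x$ is $f_!x=m_fe_1x_2\in K_G^{*+d_f}(X',P)$.

The next proof is the classical harmonic oscillator computation; compare [ENN] and [DL, Section 5.6].

**Proposition 4.2.** $(\mathrm{id}_X)_!x=x$.

*Proof.* Here $N=T$. Over each point of $X$, the algebra $C^*(\mathcal D^1_{\mathrm{id}})$ is the $C^*$-algebra of the Heisenberg group restricted to the central characters $t\in[0,1]$. On differential forms along the fibres of $T$, consider
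$$D_t=(t\,d+w\wedge)+(t\,d+w\wedge)^*,\qquad D_t^2=-t^2\sum_k\partial_{w_k}^2+|w|^2+t(2\deg-n_X).$$
Up to a bounded term, $D^2$ is the Heisenberg sub-Laplacian, whose resolvent lies in the group $C^*$-algebra. Since $D$ is $O(n_X)$-invariant, it defines a class $\tilde b\in KK_X(C_0(X),C^*(\mathcal D^1_{\mathrm{id}}))$.

At $t=0$ the operator becomes $(w+i\xi)\wedge$ plus its adjoint, so $e_0\tilde b=b_X=\tau_{\mathrm{id}}$. Hence $x_1=\tilde bx$. At $t=1$ its kernel is spanned by the invariant $0$-form $e^{-|w|^2/2}$. Hence $\ell e_1\tilde b=1$, where $\ell\in KK_X(C^*(T\rtimes T),C_0(X))$ is the class of the fibrewise $L^2$-spaces of $T\to X$.

The groupoid $\mathcal D^2_{\mathrm{id}}$ is the fibrewise pair groupoid of the submersion from its unit space to $X\times[0,1]$. The fibrewise $L^2$-spaces of that submersion form a homotopy from $\ell e_0$ to $m_{\mathrm{id}}e_1$. Therefore
$$(\mathrm{id}_X)_!x=m_{\mathrm{id}}e_1x_2=\ell e_0x_2=\ell e_1\tilde bx=x.\qquad∎$$

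**Proposition 4.3.** *Let $f:X\to X'$ and $g:Y\to Y'$, and let $x\in K_G^*(X,P)$ and $y\in K_G^*(Y,Q)$ be homogeneous. Then*
$$(f\times g)_!(x\times y)=\varepsilon\, f_!x\times g_!y,\qquad\varepsilon=(-1)^{(n_X+|x|)d_g}.$$
*In particular there is no sign when $d_g$ is even.*

*Proof.* By (K2), the Thom classes of the vertical bundles of $X\times_MY$ and $X'\times_MY'$ are the $\times$-products of those of the factors, and $b_{X\times_MY}=b_X\times b_Y$. So (3) gives $o_{f\times g}=(-1)^{n_Xd_g}o_f\times o_g$, and then $\tau_{f\times g}=(-1)^{n_Xd_g}\tau_f\times\tau_g$. By (3) and Lemma 3.2,
$$\overline{\tau_{f\times g}(x\times y)}=\varepsilon\ \overline{\tau_fx}\times\overline{\tau_gy}.$$

Let $x_i$ and $y_i$ solve (4) for $(f,x)$ and $(g,y)$, and put
$$z_i=\varepsilon\,\rho(x_i\times y_i),\qquad i=1,2.$$
By Lemma 2.2 and (3), $e_tz_i=\varepsilon\,e_tx_i\times e_ty_i$. Hence $z_1,z_2$ solve (4) for $(f\times g,\,x\times y)$.

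Finally $m_{f\times g}=m_f\times m_g$, because the $L^2$-space of a product is the tensor product of the $L^2$-spaces. Thus
$$(f\times g)_!(x\times y)=m_{f\times g}e_1z_2=\varepsilon\,m_fe_1x_2\times m_ge_1y_2=\varepsilon\,f_!x\times g_!y.\qquad∎$$

## 5. Product on twisted K-homology

**Definition 5.1.** Let $\mathcal C$ be a class of K-oriented proper $G$-manifolds, taken up to isomorphism, and let $P$ represent $\alpha$. The group $K_*^{\mathcal C}(G,\alpha)$ is the quotient of $\bigoplus_{X\in\mathcal C}K_G^*(X,P)$ by the relations
$$(X,x)\sim(X',f_!x),$$
where $f:X\to X'$ is smooth, equivariant and proper, and $d_f$ is even. We write $[X,x]$ for the class of a cycle.

If $\mathcal C$ consists of all the cocompact manifolds, then $f$ is automatically proper by Lemma 2.1, and we obtain $K_*^{geo}(G,\alpha)$. The parity condition is the one under which [BCV] constructs $f_!$. Remark 5.2 removes it.

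*Proof of Theorem 1.1.* The expression $[X\times_MY,x\times y]$ is defined because $X\times_MY\in\mathcal C$, and it is biadditive in $x$ and $y$. Let $f$ and $g$ be as in Definition 5.1. Then so are $f\times\mathrm{id}$ and $\mathrm{id}\times g$, and Propositions 4.2 and 4.3 give
$$(f\times\mathrm{id})_!(x\times y)=f_!x\times y,\qquad(\mathrm{id}\times g)_!(x\times y)=x\times g_!y.$$
So (1) respects the relations in each variable and defines a bilinear product.

The product is associative because both bracketings of a triple product equal $[X\times_MY\times_MZ,\ x\times y\times z]$, with the K-orientation of $T_vX\oplus T_vY\oplus T_vZ$.

An isomorphism $\phi:P\to P'$ acts on each group $R_Z^*(B;P)$ through the factor $A_P$, which the maps in Definition 4.1 do not touch. So $\phi_*$ commutes with pushforwards and identifies the groups $K_*^{\mathcal C}$ built from $P$ and $P'$. For a second isomorphism $\psi:Q\to Q'$, formula (3) gives $(\phi\otimes\psi)_*(x\times y)=\phi_*x\times\psi_*y$. Hence these identifications preserve the product. ∎

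**Remark 5.2 (maps of odd relative dimension).** Suppose the relations are imposed for all $d_f$. Then Theorem 1.1 holds once the Koszul sign $(-1)^{(n_X+|x|)n_Y}$ is inserted in (1). Indeed, the parity of $n_X+|x|$ is invariant under pushforward. Replacing $Y$ by $Y'$ changes the inserted sign by exactly the factor $\varepsilon$ of Proposition 4.3, so the product is well defined. For associativity, put $p=n_X+|x|$ and $q=n_Y+|y|$. The exponents of the two bracketings are $pn_Y+(p+q)n_Z$ and $qn_Z+p(n_Y+n_Z)$, which are equal.

*Proof of Corollary 1.2.* Statement $(*)$ requires the cocompact class to be closed under fibre products, and by Theorem 1.1 this is also sufficient.

Let $S$ be a finite disjoint union of members of that class, and put $U=\pi_S(S)$. This set is open and invariant, and every compact subset of $\Omega$ lies in such a $U$. So it is enough to show that $S\times_MS$ is cocompact if and only if $G|_U$ is proper.

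Suppose that $G|_U$ is proper. Then $\pi_S:S\to U$ is proper by Lemma 2.1. If a compact set $C$ meets every orbit of $S$, then $C\times_MS$ is compact and meets every orbit of $S\times_MS$.

Conversely, suppose that $S\times_MS$ is cocompact. Then $\mathrm{pr}_1:S\times_MS\to S$ is proper by Lemma 2.1. Let $L\subset U$ be compact. Since $\pi_S$ is open, $L\subset\pi_S(C)$ for some compact $C$. The closed set $\pi_S^{-1}(L)$ lies in $\mathrm{pr}_2(\mathrm{pr}_1^{-1}(C))$ and is therefore compact. The arrows of $G$ with both ends in $L$ are the images of the arrows of $S\rtimes G$ with both ends in $\pi_S^{-1}(L)$, so they form a compact set.

It remains to see that $G|_U$ is Hausdorff. Arrows with different ranges are separated by $r$. For arrows with the same range, take a local section $\sigma$ of $\pi_S$. Then $\gamma\mapsto(\sigma(r(\gamma)),\gamma)$ is a continuous injection of an open set containing both arrows into the Hausdorff space $S\rtimes G$.

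For a Lie group, $X=G$ is K-oriented, proper and cocompact. So $G|_\Omega=G$, which is proper exactly when $G$ is compact. ∎

**Remark 5.3 (the exterior product).** For any two Lie groupoids $G$ and $G'$, the Cartesian product of cocompact cycles is a cocompact cycle for $G\times G'$. Replace $\times_M$ by the Cartesian product, and the tensor products between the two factors by tensor products over $\mathbb C$. Lemma 2.2 then holds with the fibre product taken over $[0,1]$, and the other proofs are unchanged. So, with no properness assumption, there is an associative product
$$K_*^{geo}(G,\alpha)\times K_*^{geo}(G',\beta)\to K_*^{geo}(G\times G',\ \mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\beta).$$
What is missing in $(*)$ is a restriction from $G\times G$ to the diagonal.

## 6. An obstruction from the Baum–Connes map

We use two further published results.

- The assembly map $\mu[X,x]=(\pi_X)_!x$ is a well defined homomorphism $K_*^{geo}(G,0)\to K_*(C^*(G))$ [CW]. Here $(\pi_X)_!$ is the construction of Definition 4.1, carried out in the K-theory of crossed products.
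- For an action of $\mathbb R^2$ on a $C^*$-algebra $A$, there is an isomorphism $K_0(A)\cong K_0(A\rtimes\mathbb R^2)$, natural for equivariant $*$-homomorphisms [C1].

*Proof of Theorem 1.3.* Let $M=\mathbb{RP}^1\times\mathbb{RP}^1$ and $G=M\rtimes\mathbb R^2$, where $(u,v)\cdot(s,t)=(e^su,e^tv)$. We use two K-oriented, proper, cocompact $G$-manifolds.

The first is $W=\mathbb R^*\times\mathbb R^*$, with the open inclusion in $M$ as moment map. It consists of four free open orbits $W_1,\dots,W_4$, and $T_vW=0$. Hence $K_G^0(W)$ is the ring $\mathbb Z^4$, with orthogonal idempotents $p_1,\dots,p_4$. The fibre product $W\times_MW=W$ is cocompact.

The second is $Z=M\times\mathbb R^2$, with the diagonal action and the projection as moment map. The action is free and proper with quotient $M$, and $T_vZ$ is equivariantly trivial of rank $2$. Hence $K_G^0(Z)\cong K^0(M)\cong\mathbb Z^2$.

The map
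$$j:W\to Z,\qquad j(u,v)=(u,v,\log|u|,\log|v|)$$
is equivariant, with $d_j=2$. The homomorphism $j_!:\mathbb Z^4\to\mathbb Z^2$ kills some nonzero $a=\sum a_ip_i$; say $a_k\ne0$. Then $[W,a]=[Z,0]=0$. A bilinear product satisfying (1) on cycles carried by $W$ would give
$$a_k[W,p_k]=[W,a\bullet p_k]=[W,a]\cdot[W,p_k]=0.\tag{5}$$

But $[W,p_k]$ has infinite order. For $\pi_W:W\to M$ the bundles $T$ and $N$ vanish, and both deformation groupoids are the space $W\times[0,1]$. So $(\pi_W)_!$ is induced by the inclusion
$$C_0(W)\rtimes\mathbb R^2\subset C(M)\rtimes\mathbb R^2.$$
The class $p_k$ generates $K_0(C_0(W_k)\rtimes\mathbb R^2)\cong\mathbb Z$. Under the isomorphism of [C1], $\mu[W,p_k]$ is therefore the extension by zero of a generator of $K_0(C_0(W_k))$. Since $W_k$ is an open disc in the torus $M$, this class has first Chern number $\pm1$. This contradicts (5). ∎

**Remark 6.1.** For this groupoid, Theorem 1.1 shows that (5) holds in $K_*^{\mathcal C}(G,0)$ whenever $\mathcal C$ contains the cocompact manifolds and is closed under fibre products. So the assembly map does not factor through any such group. Admitting noncocompact cycles yields a product for every Lie groupoid, but in general that product cannot be transferred to $K_*(C^*(G))$ through the Baum–Connes map.
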